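\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\MV}{\mathsf{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\wick}[1]{\,\mathopen{:}#1\mathclose{:}\,}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title{\normalsize\textbf{THE WIENER CHAOS EXPANSION OF GAUSSIAN DETERMINANTS\\ WITH ARBITRARY COVARIANCE}}
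\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Wiener chaos expansion of $\det(XX^T)^{1/2}$ for every Gaussian $\ell\times n$ matrix $X$. When the rows are independent and centred, with arbitrary covariance matrices, every Hermite coefficient is an explicit mixed volume. This settles a problem left open by Notarnicola, who computed the spectral coefficients for i.i.d.\ rows. We show that his formula extends to distinct covariances exactly when they are proportional. For correlated, non-centred or degenerate matrices, each chaotic component is given by an explicit $\ell$-fold integral. We then determine the size of the components. For every centred Gaussian matrix, either the expansion terminates or the variance of its term of order $2k$ has a power-logarithmic equivalent. This variance is always $O(k^{-5/2})$, uniformly in $n$ and in the covariance after normalization by the mean. In the non-degenerate case it is equivalent to $k^{-(n-\ell+5)/2}$ times an explicit geometric constant. As an application, we obtain the chaos expansion of Gaussian nodal volumes in any codimension.
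\end{abstract}

\paragraph{Notation.} We fix integers $1\le \ell\le n$. The rows of $x\in\R^{\ell\times n}$, seen as vectors of $\R^n$, are $x_1,\dots,x_\ell$. Its singular values are $\|x\|=s_1(x)\ge\dots\ge s_\ell(x)$, and
\[
\Phi(x):=\det(xx^T)^{1/2}=s_1(x)\cdots s_\ell(x).
\]
The letter $G$ denotes an $\ell\times n$ matrix with i.i.d.\ standard normal entries. We write $H_q$ for the $q$-th monic Hermite polynomial and $F[q]$ for the projection of $F$ onto the $q$-th Wiener chaos. The Stiefel manifold $O(n,\ell)=\{U\in\R^{\ell\times n}:UU^T=\Id_\ell\}$ carries its Haar probability measure $dU$. The unit ball of $\R^n$ is $\B_n$, and $\cE_\Sigma:=\Sigma^{1/2}\B_n$. Constants $c,C>0$ may change from line to line.

\section{Introduction}

The function $\Phi$ is the Jacobian factor in the co-area formula. Its Wiener chaos expansion is therefore a basic input in the study of nodal volumes, critical points and total variations of Gaussian fields; see for instance \cite{LP,Gass,Not}. The term of order zero has a geometric meaning. Kabluchko and Zaporozhets \cite{KZ} proved that, if $X$ has independent centred Gaussian rows with covariances $\Sigma_1,\dots,\Sigma_\ell$, then $\E\Phi(X)$ is a multiple of a mixed volume of the ellipsoids $\cE_{\Sigma_i}$. Related formulae involving zonoids appear in \cite{Vit,BBLM,Mathis}.

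At higher orders, Notarnicola \cite[Theorems 3.5 and 3.6]{Not} treated i.i.d.\ rows with covariance $\Sigma$. He showed that the coefficients of $\Phi(X)$ along the matrix-variate Hermite polynomials are explicit multiples of the $\ell$-th intrinsic volume of $\cE_\Sigma$. The case of distinct covariances is left open in \cite[Remark 3.7(c) and Section 4.2.1]{Not}. More recently, Stecconi and Todino \cite{ST} obtained the whole expansion for $\ell=1$ with a general covariance, and deduced that of nodal volumes in codimension one. We are not aware of an explicit expansion at all orders for general covariances when $\ell\ge2$. Our results are as follows.

\begin{enumerate}[label=\textbf{(\alph*)}]
\item For independent centred rows with arbitrary covariances, Theorem \ref{ThmMixed} expresses all Hermite coefficients of $\Phi(X)$, and the chaotic components themselves, through mixed volumes.

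\item Theorem \ref{ThmSpec} gives the matrix-Hermite coefficients sought in \cite{Not}. It shows that the formula found there for i.i.d.\ rows persists if and only if the ellipsoids are homothetic. It also identifies the cases in which the matrix-Hermite series represents $\Phi(X)$. This corrects a statement of \cite{Not}; see Remark \ref{RemSpec}.

\item For correlated rows, the ellipsoids do not even determine $\E\Phi(X)$. Theorem \ref{ThmAll} nevertheless gives the full expansion, with no assumption on the mean or the covariance. Corollary \ref{CorNodal} deduces the expansion of nodal volumes in any codimension, for fields with correlated components.

\item Theorems \ref{ThmDecay} and \ref{ThmSharp} describe the variance of $\Phi(X)[2k]$ as $k\to\infty$ for centred $X$. We prove an optimal universal bound and the existence of an asymptotic equivalent. We find the exact rate for all square matrices, and the rate together with the constant for all non-degenerate matrices.
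\end{enumerate}

Section \ref{Prel} collects the classical tools that we use. The results are stated in Section \ref{Main} and proved in Section \ref{Proofs}.

\section{Preliminaries}\label{Prel}

\subsection{Wiener chaos and Wick ordering}
We refer to \cite{Janson} for this material. Let $X$ be a centred Gaussian matrix and $X'$ an independent copy. The support of $X$ is a linear space $\cX$, whose dimension we denote by $N$. We give $\cX$ the Euclidean structure for which $X$ is standard, and write $\phi_{\cX}$ for the density of $X$ on $\cX$. For a polynomial $p$, put $\wick{p(X)}=\E[p(X+iX')\mid X]$. In orthonormal coordinates on $\cX$, this replaces each monomial by the corresponding product of Hermite polynomials. Thus, if $p=\sum p_\alpha x^\alpha$, then
\begin{equation}\label{Fischer}
\E\big[(\wick{p(X)})^2\big]=\sum_\alpha\alpha!\,p_\alpha^2 .
\end{equation}
If $F$ has polynomial growth, then $\Psi(h)=\E F(X+h)$ is an entire function of $h\in\cX$. Let $\Psi_q$ be its homogeneous Taylor term of degree $q$. The Cameron--Martin formula gives
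\begin{equation}\label{Symbol}
F(X)[q]=\wick{\Psi_q(X)}.
\end{equation}

Put $b_k:=(-2)^k(-\frac12)_k$, where $(a)_k=a(a+1)\cdots(a+k-1)$. The Hermite expansion of the absolute value is $|t|=\sqrt{2/\pi}\sum_k b_kH_{2k}(t)/(2k)!$. Let $g$ be standard Gaussian in $\R^n$, and let $p$ be a homogeneous polynomial of degree $q$. Then $\E[H_q(\scal g\theta)\wick{p(g)}]=q!\,p(\theta)$ for unit vectors $\theta$. Hence, for $q=2k$,
\begin{equation}\label{OneRow}
\E\big[|\scal gw|\wick{p(g)}\big]=\sqrt{2/\pi}\;b_k\,|w|^{1-2k}p(w),\qquad w\in\R^n,
\end{equation}
where the right-hand side is read as $0$ at $w=0$.

\subsection{Matrix-variate Hermite polynomials}
Let $\kappa=(k_1,\dots,k_\ell)\vdash k$ be a partition of $k$ into at most $\ell$ parts. We denote by $C_\kappa$ its zonal polynomial, and put $(a)_\kappa=\prod_i(a-\frac{i-1}2)_{k_i}$. The polynomials of \cite{Chikuse,Not} and their norms are
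\begin{equation}\label{Her}
H^{(\ell,n)}_\kappa(G)=\frac{\wick{C_\kappa(GG^T)}}{4^{k}(n/2)_\kappa},\qquad
\E\big[H^{(\ell,n)}_\kappa(G)^2\big]=\frac{k!\,C_\kappa(\Id_\ell)}{4^{k}(n/2)_\kappa}.
\end{equation}
They are pairwise orthogonal and depend only on the spectrum of $GG^T$. The coefficient of a square integrable $F=F(G)$ along $H_\kappa^{(\ell,n)}$ is
\begin{equation}\label{Coeff}
\widehat F(\kappa)=\frac{\E[F\wick{C_\kappa(GG^T)}]}{k!\,C_\kappa(\Id_\ell)}.
\end{equation}
The classical formula for the moments of a non-central Wishart determinant \cite[Theorem 10.3.7]{Muir} gives
\[
\E\Phi(G+h)=\E\Phi(G)\sum_{k\ge0}\sum_{\kappa\vdash k}\frac{(-1/2)_\kappa}{(n/2)_\kappa}\,\frac{C_\kappa(-hh^T/2)}{k!}.
\]
By \eqref{Symbol}, this amounts to
\begin{equation}\label{Std}
\Phi(G)[2k]=\E\Phi(G)\sum_{\kappa\vdash k}\beta_\kappa H_\kappa^{(\ell,n)}(G),\qquad
\beta_\kappa:=\frac{(-2)^k}{k!}\Big(-\frac12\Big)_\kappa .
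\end{equation}
This is a closed form of \cite[Corollary 3.8]{Not}. Since $(-1)_{k_2}=0$ for $k_2\ge2$, the coefficient $\beta_\kappa$ vanishes unless $\kappa$ is a \emph{hook} $(k-j,1,\dots,1)$. The sum therefore has at most $\ell$ non-zero terms. An analogous restriction describes the range of the cosine transform \cite{AB}.

\subsection{Mixed volumes and virtual bodies}
We follow \cite{Schneider}. A \emph{virtual body} $K$ is a formal difference of two compact convex sets, identified with the difference $h_K$ of their support functions. Every positively $1$-homogeneous function that is smooth away from the origin is of this form. Linear images are defined by $h_{AK}(u)=h_K(A^Tu)$. The mixed volume $V$ extends multilinearly to virtual bodies. We use the normalization
\[
\MV(K_1,\dots,K_\ell):=\frac{n!}{(n-\ell)!\,(2\pi)^{\ell/2}\vol_{n-\ell}(\B_{n-\ell})}\,V(K_1,\dots,K_\ell,\B_n,\dots,\B_n),
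\]
with $n-\ell$ copies of $\B_n$. Suppose that $h_{K_i}(u)=\int|\scal yu|\,\nu_i(dy)$, where the $\nu_i$ are signed measures on $\R^n$ with finite first absolute moments. The formula for mixed volumes of generalized zonoids \cite[Section 5.3]{Schneider} states that
\begin{equation}\label{Zonoid}
\MV(K_1,\dots,K_\ell)=(2/\pi)^{\ell/2}\int\Phi(x)\,\nu_1(dx_1)\cdots\nu_\ell(dx_\ell).
\end{equation}
Finally, polar decomposition and the invariance of $dU$ show that, for a constant $c_{\ell,n}>0$,
\begin{equation}\label{Kubota}
\Phi(x)=c_{\ell,n}\int_{O(n,\ell)}|\det(xU^T)|\,dU .
\end{equation}

\section{Main results}\label{Main}

\subsection{Independent rows: Hermite coefficients as mixed volumes}\label{SecInd}
In this section $X$ has rows $X_i=\Sigma_i^{1/2}G_i$, where $\Sigma_1,\dots,\Sigma_\ell$ are positive semidefinite. We write $h_i(u)=|\Sigma_i^{1/2}u|$ for the support function of $\cE_{\Sigma_i}$. For a homogeneous polynomial $p$ of degree $2k$ on $\R^n$, let $\B[p]$ be the virtual body with support function $|w|^{1-2k}p(w)$. In particular, $\B[p]=\B_n$ when $p(w)=|w|^{2k}$.

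\begin{Thm}\label{ThmMixed}
\begin{enumerate}[label=\rm(\roman*)]
\item Let $p_1,\dots,p_\ell$ be homogeneous polynomials on $\R^n$ of degrees $2k_1,\dots,2k_\ell$. Then
\begin{equation}\label{MixedCoeff}
\E\Big[\Phi(X)\prod_{i=1}^\ell\wick{p_i(G_i)}\Big]
=b_{k_1}\cdots b_{k_\ell}\,\MV\big(\Sigma_1^{1/2}\B[p_1],\dots,\Sigma_\ell^{1/2}\B[p_\ell]\big).
\end{equation}
If instead some $p_i$ has odd degree, the expectation is zero.
\item The odd chaotic components of $\Phi(X)$ vanish, and
\begin{equation}\label{MixedChaos}
\Phi(X)[2k]=\sum_{k_1+\dots+k_\ell=k}\MV(Z_{1,k_1},\dots,Z_{\ell,k_\ell}),\qquad
h_{Z_{i,j}}(u):=\frac{b_j}{(2j)!}\,h_i(u)\,H_{2j}\Big(\frac{\scal{X_i}u}{h_i(u)}\Big).
\end{equation}
Here $Z_{i,j}$ is a random virtual body, and $h_{Z_{i,j}}(u)=0$ if $h_i(u)=0$.
\item Let $\theta_1,\dots,\theta_\ell$ be unit vectors and $y_i=\Sigma_i^{1/2}\theta_i$. For $t_1,\dots,t_\ell\in(-1,1)$,
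\[
\sum_{k_1,\dots,k_\ell\ge0}\E\Big[\Phi(X)\prod_{i=1}^\ell H_{2k_i}(\scal{G_i}{\theta_i})\Big]\prod_{i=1}^\ell\frac{(t_i/2)^{k_i}}{k_i!}
=\MV\big(\cE_{\Sigma_1+t_1y_1y_1^T},\dots,\cE_{\Sigma_\ell+t_\ell y_\ell y_\ell^T}\big).
\]
\end{enumerate}
\end{Thm}

For $k=0$, formula \eqref{MixedChaos} is the identity $\E\Phi(X)=\MV(\cE_{\Sigma_1},\dots,\cE_{\Sigma_\ell})$ of \cite{KZ}. For $\ell=1$, it is the expansion of \cite{ST}. Part (iii) shows that the whole expansion is encoded by mixed volumes of genuine ellipsoids.

We turn to the matrix-Hermite coefficients. Write $C_\kappa(xx^T)=\sum_\alpha z^\kappa_\alpha\,x_1^{\alpha_1}\cdots x_\ell^{\alpha_\ell}$, with multi-indices $\alpha_i\in\mathbb N^n$. Each $|\alpha_i|$ is even, because changing the sign of a row leaves $C_\kappa(xx^T)$ unchanged.

\begin{Thm}\label{ThmSpec}
Let $\Sigma_1,\dots,\Sigma_\ell$ be positive definite, and regard $F=\Phi(X)$ as a function of $G$.
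\begin{enumerate}[label=\rm(\roman*)]
\item For every $\kappa\vdash k$,
\[
\widehat F(\kappa)=\frac1{k!\,C_\kappa(\Id_\ell)}\sum_\alpha z_\alpha^\kappa\,b_{|\alpha_1|/2}\cdots b_{|\alpha_\ell|/2}\;
\MV\big(\Sigma_1^{1/2}\B[w^{\alpha_1}],\dots,\Sigma_\ell^{1/2}\B[w^{\alpha_\ell}]\big).
\]
\item The identity
\begin{equation}\label{Prop}
\widehat F(\kappa)=\beta_\kappa\,\MV(\cE_{\Sigma_1},\dots,\cE_{\Sigma_\ell})
\end{equation}
holds for all $\kappa$ if and only if the $\Sigma_i$ are proportional. If they are not, the left-hand side is strictly smaller than the right-hand side for $\kappa=(1,1)$.
\item One has $F=\sum_\kappa\widehat F(\kappa)H_\kappa^{(\ell,n)}(G)$ if and only if the $\Sigma_i$ are proportional and, in addition, either $\ell=n$ or $\Sigma_1$ is a multiple of $\Id_n$.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{RemSpec}
When all $\Sigma_i$ equal $\Sigma$, identity \eqref{Prop} is the coefficient formula of \cite[Theorem 3.6]{Not}, up to the normalizing power of $\det\Sigma$ used there. Theorem 3.5 of \cite{Not} also asserts that the corresponding series sums to $\Phi(X)$. By (iii), this fails when $\ell<n$ and $\Sigma$ is not scalar. For example, $(G_{11}^2+4G_{12}^2)^{1/2}$ is not a function of $G_{11}^2+G_{12}^2$. The next statement supplies the complete expansion in matrix-variate Hermite polynomials.
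\end{Rem}

\begin{Cor}\label{CorIID}
Let $X=G\Sigma^{1/2}$ with $\Sigma$ positive definite. Let $\pi_\Sigma$ be the probability measure on $O(n,\ell)$ with density proportional to $\vol_\ell(U\cE_\Sigma)$. Then
\[
\Phi(X)[2k]=\E\Phi(X)\sum_{\kappa\vdash k\ \mathrm{hook}}\beta_\kappa\int_{O(n,\ell)}H_\kappa^{(\ell,\ell)}\big(XU^T(U\Sigma U^T)^{-1/2}\big)\,\pi_\Sigma(dU).
\]
Moreover, the following bounds hold, and both are optimal:
\[
\sum_{\kappa\vdash k}\frac{(-1/2)_\kappa^2\,C_\kappa(\Id_\ell)}{k!\,(n/2)_\kappa}\le
\frac{\E\big[\Phi(X)[2k]^2\big]}{(\E\Phi(X))^2}\le
\sum_{\kappa\vdash k}\frac{(-1/2)_\kappa^2\,C_\kappa(\Id_\ell)}{k!\,(\ell/2)_\kappa}.
\]
\end{Cor}

\subsection{Arbitrary Gaussian matrices and nodal volumes}\label{SecAll}
From now on, $X$ is any centred Gaussian $\ell\times n$ matrix. For $v\in\R^\ell$ we set $\Sigma(v):=\Cov(X^Tv)$. No formula involving only the ellipsoids $\cE_{\Sigma(v)}$ can hold in this generality. Indeed, the $2\times2$ matrices $G$ and $\left(\begin{smallmatrix}G_{11}&-G_{12}\\G_{12}&G_{11}\end{smallmatrix}\right)$ both have $\Sigma(v)=|v|^2\Id_2$, but their mean absolute determinants are $1$ and $2$.

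For $v\in\R^\ell$, let $S_v=\Id_n+\Sigma(v)$, and define $\Gamma_v:\R^n\to\R^{\ell\times n}$ by $\Gamma_vw=\E[(v^TXw)X]$. Let $Y_v$ be a centred Gaussian matrix with covariance operator $\Cov(X)-\Gamma_vS_v^{-1}\Gamma_v^*$, where $\R^{\ell\times n}$ carries the trace inner product. For $h\in\R^{\ell\times n}$, put
\[
Q_v(h)=v^ThS_v^{-1}h^Tv,\qquad D_v(h)=\E\big[\Phi(Y_v+h-\Gamma_vS_v^{-1}h^Tv)^2\big].
\]
Since $\Phi^2$ is a polynomial, $D_v$ is an even polynomial of degree at most $2\ell$. Its coefficients are rational functions of $v$, given by Wick's formula. We write $D_{v,j}$ for its homogeneous part of degree $2j$.

\begin{Thm}\label{ThmAll}
For every centred Gaussian matrix $X$, every $M\in\R^{\ell\times n}$ and every $q\ge0$,
\[
\Phi(M+X)[q]=\frac1{(2\pi)^{\ell/2}}\int_{\R^\ell}\wick{\Psi_{v,q}(X)}\frac{dv}{\sqrt{\det S_v}},
\]
where $\Psi_{v,q}(h)$ is the coefficient of $t^q$ in $e^{-Q_v(M+th)/2}D_v(M+th)$. The integral converges absolutely in $L^2(\Prob)$. In particular,
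\begin{equation}\label{AllCentred}
\Phi(X)[2k]=\frac1{(2\pi)^{\ell/2}}\int_{\R^\ell}\sum_{j=0}^{\min(k,\ell)}\frac{(-1/2)^{k-j}}{(k-j)!}\wick{Q_v(X)^{k-j}D_{v,j}(X)}\frac{dv}{\sqrt{\det S_v}}.
\end{equation}
\end{Thm}

Let $f$ be a centred $\R^\ell$-valued Gaussian field with $C^1$ paths on an open subset of $\R^n$. Assume that $C(z)=\Cov f(z)$ is invertible for each $z$, and put $X_z=f'(z)-\E[f'(z)\mid f(z)]$. We denote by $\mathcal H^j$ the Hausdorff measure and by $L_j^{(\gamma)}$ the classical Laguerre polynomials.

\begin{Cor}\label{CorNodal}
Let $D$ be a compact subset of the domain of $f$, and assume that $\mathcal N=\mathcal H^{n-\ell}(f^{-1}(0)\cap D)$ is square integrable. Then its odd chaotic components vanish, and
\[
\mathcal N[2q]=\frac1{(2\pi)^{\ell/2}}\sum_{k=0}^q\int_D L_{q-k}^{(\ell/2-1)}\Big(\frac12f(z)^TC(z)^{-1}f(z)\Big)\,\Phi(X_z)[2k]\,\frac{dz}{\sqrt{\det C(z)}}.
\]
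Here $\Phi(X_z)[2k]$ is given by \eqref{AllCentred}. If the components of $f$ are independent, it is also given by \eqref{MixedChaos}.
\end{Cor}

\subsection{The size of the chaotic components}\label{SecDecay}
For a centred Gaussian matrix $X$ with support $\cX$, put $a_q:=\E\big[\Phi(X)[q]^2\big]$. Since $\Phi$ is even, $a_q=0$ for odd $q$.

\begin{Thm}\label{ThmDecay}
Let $X$ be any centred Gaussian $\ell\times n$ matrix.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a constant $C_\ell$, depending only on $\ell$, such that $a_{2k}\le C_\ell\,k^{-5/2}(\E\Phi(X))^2$ for all $k\ge1$.
\item Either $\Phi$ is a polynomial on $\cX$, or there are $A>0$, a rational $\tau\ge3/2$ and an integer $m\ge0$ such that
\[
a_{2k}\sim A\,k^{-\tau-1}(\log k)^m,\qquad k\to\infty .
\]
\item Let $\ell=n$ and $P=\det|_{\cX}$. The second alternative holds if and only if $P$ takes both signs. In that case $m=0$ and $\tau=\mu+\frac12$, where $\mu$ is the least odd multiplicity among the irreducible real factors of $P$ that take both signs.
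\end{enumerate}
\end{Thm}

We compute the constant under the assumption
\begin{equation}\label{Ell}
\Sigma(v)\text{ is invertible for every }v\neq0 .
\end{equation}
Put $d=n-\ell+1$ and $\cZ=\{z\in\cX:\operatorname{rank}z=\ell-1\}$. For $z\in\cZ$, the space $\ker z\subset\R^n$ has dimension $d$, and $\ker z^T$ is spanned by a unit vector $v_z$. Let $\cE(z)$ be the orthogonal projection of the ellipsoid $\cE_{\Sigma(v_z)}$ onto $\ker z$. Define
\[
\Theta(z):=\big(s_1(z)\cdots s_{\ell-1}(z)\big)^2\,\frac{\vol_d(\B_d)}{\vol_d(\cE(z))}\int_{\{u\in\ker z:\,|u|=1\}}h_{\cE(z)}(u)^{d+2}\,\mathcal H^{d-1}(du).
\]

\begin{Thm}\label{ThmSharp}
Under \eqref{Ell}, the set $\cZ$ is a possibly empty submanifold of $\cX$ of codimension $d$, and
\[
\lim_{k\to\infty}k^{(n-\ell+5)/2}\,a_{2k}=\frac{2^{d/2}}{4\pi}\,\Gamma\Big(\frac{d+1}2\Big)^2\int_{\cZ}\Theta(z)\,\phi_{\cX}(z)\,\mathcal H^{N-d}(dz)<\infty .
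\]
Here $\mathcal H^{N-d}$ refers to the Euclidean structure of $\cX$. The limit is positive if and only if $\cX$ contains a matrix of rank $\ell-1$.
\end{Thm}

\begin{Rem}
\begin{enumerate}[label=\textbf{(\alph*)}]
\item Theorem \ref{ThmSharp} applies with a positive limit whenever $\cX=\R^{\ell\times n}$, which covers the settings of \cite{KZ,Not}. It also does so when $\cX$ is the space of symmetric matrices, as for non-degenerate Hessians. In these cases $\sum_kk^sa_{2k}<\infty$ exactly when $s<(n-\ell+3)/2$. Taking $\ell=n$ shows that the exponent $5/2$ in Theorem \ref{ThmDecay}(i) is optimal for every $\ell$.
\item When $\ell<n$ and either \eqref{Ell} fails or $\cZ$ is empty, Theorem \ref{ThmDecay}(ii) still applies, but we do not compute $\tau$ and $m$.
\end{enumerate}
\end{Rem}

\section{Proofs of main results}\label{Proofs}

\subsection{Proofs of Section \ref{SecInd}}

\subsubsection*{Proof of Theorem \ref{ThmMixed}}
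We apply the zonoid method of \cite{Vit,BBLM} to signed measures. Define $\nu_i(B)=\E[\mathbf 1_{\{X_i\in B\}}\wick{p_i(G_i)}]$. By \eqref{OneRow} with $w=\Sigma_i^{1/2}u$,
\[
\int|\scal yu|\,\nu_i(dy)=\sqrt{2/\pi}\;b_{k_i}\,h_{\Sigma_i^{1/2}\B[p_i]}(u).
\]
By independence, the left-hand side of \eqref{MixedCoeff} equals $\int\Phi\,d\nu_1\cdots d\nu_\ell$. Hence \eqref{Zonoid} gives \eqref{MixedCoeff}. Odd degrees give zero because $\Phi$ is even in each row. This proves (i).

Write $H_\alpha(g)=\wick{g^\alpha}$. Expanding $\Phi(X)$ in the orthogonal basis $\prod_iH_{\alpha_i}(G_i)$ and using (i) and multilinearity, we obtain the sum in \eqref{MixedChaos} with
\[
Z_{i,j}=b_j\sum_{|\alpha|=2j}\frac{H_\alpha(G_i)}{\alpha!}\,\Sigma_i^{1/2}\B[w^\alpha].
\]
Here linear combinations are taken at the level of support functions. For a unit vector $\theta$, the generating function of the Hermite polynomials gives $\sum_{|\alpha|=2j}\theta^\alpha H_\alpha(g)/\alpha!=H_{2j}(\scal g\theta)/(2j)!$. Taking $\theta=\Sigma_i^{1/2}u/h_i(u)$ proves (ii).

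For $|t|<1$, the centred Gaussian law with covariance $\Id_n+t\theta\theta^T$ has density $\sum_j(t/2)^jH_{2j}(\scal\cdot\theta)/j!$ with respect to the standard one, and this series converges in $L^2$. The left-hand side of (iii) is therefore the mean of $\Phi$ for independent rows with covariances $\Sigma_i+t_iy_iy_i^T$. The case $k=0$ of (ii) concludes the proof.\qed

\subsubsection*{Proof of Theorem \ref{ThmSpec}}
Part (i) follows from \eqref{Coeff} and \eqref{MixedCoeff}.

\medskip
\noindent\underline{\textit{Proof of (ii).}} Suppose first that $\Sigma_i=c_i\Sigma$ for all $i$. In the polar decomposition $G=(GG^T)^{1/2}U$, the two factors are independent, and $F$ is a constant multiple of $\Phi(G)\det(U\Sigma U^T)^{1/2}$. Thus $\E[F\mid GG^T]=\Phi(G)\,\E F/\E\Phi(G)$, and \eqref{Prop} follows from \eqref{Std}.

Now let $\ell\ge2$ and let the $\Sigma_i$ be arbitrary. We have
\[
C_{(1,1)}(GG^T)=\frac43\sum_{i<j}\big(|G_i|^2|G_j|^2-\scal{G_i}{G_j}^2\big),\qquad C_{(1,1)}(\Id_\ell)=\frac23\ell(\ell-1),\qquad\beta_{(1,1)}=1.
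\]
Since $b_1=1$, formula \eqref{MixedCoeff} gives $\E[F\wick{|G_j|^2}]=\E[F\wick{|G_i|^2|G_j|^2}]=\E F$. Also,
\[
\wick{\scal{G_i}{G_j}^2}=\scal{G_i}{G_j}^2-|G_i|^2-\wick{|G_j|^2}.
\]
It follows that
\begin{equation}\label{Defect}
\widehat F((1,1))=\E F-\frac1{\ell(\ell-1)}\sum_{i<j}\delta_{ij},\qquad\delta_{ij}:=\E\big[F\,(\scal{G_i}{G_j}^2-|G_i|^2)\big].
\end{equation}
Let $\Phi_j$ be the $(\ell-1)$-volume spanned by the rows of $X$ other than $X_j$; it is a.s.\ positive. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of these rows. Take an independent standard Gaussian vector $g$ and put $w=\Sigma_j^{1/2}\Pi g$, which is a.s.\ non-zero. Then
\[
F=\Phi_j\,|\Pi X_j|=\sqrt{\pi/2}\;\Phi_j\,\E\big[|\scal{G_j}w|\;\big|\;G\big].
\]
Integrating in $G_j$ by \eqref{OneRow}, with $p=\scal{G_i}{\cdot}^2$, gives
\[
\delta_{ij}=\E\big[\Phi_j\scal{G_i}w^2/|w|\big]\ge0 .
\]
If $\delta_{ij}=0$, then $\Pi\Sigma_j^{1/2}G_i=0$ a.s. This means that $\Sigma_j^{1/2}G_i$ lies in the span of $\Sigma_i^{1/2}G_i$ and the $\ell-2$ rows $X_a$, $a\ne i,j$. These rows are independent of each other and of $G_i$, and have densities on $\R^n$. Since $\ell\le n$, the vectors $\Sigma_j^{1/2}G_i$ and $\Sigma_i^{1/2}G_i$ must be a.s.\ parallel. So almost every vector is an eigenvector of $\Sigma_i^{-1/2}\Sigma_j^{1/2}$, and $\Sigma_i,\Sigma_j$ are proportional. In view of \eqref{Defect}, this proves (ii).

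\medskip
\noindent\underline{\textit{Proof of (iii).}} Under the stated conditions $F$ is a constant multiple of $\Phi(G)$, so \eqref{Std} applies. Conversely, suppose that $F$ equals its series. By continuity, $F(OxO')=F(x)$ for all $x$ and all orthogonal $O,O'$. We also have $F(\Lambda x)=|\det\Lambda|F(x)$ for diagonal $\Lambda$. By the singular value decomposition, $F$ is a constant multiple of $\Phi$.

In particular, $F(x)=0$ whenever $x_i=x_j$ with $i\neq j$. As the other rows are arbitrary, $\Sigma_i^{1/2}y$ and $\Sigma_j^{1/2}y$ are parallel for every $y$. Hence the $\Sigma_i$ are proportional. Furthermore, $\det(U\Sigma_1U^T)$ is then constant on $O(n,\ell)$, so all products of $\ell$ eigenvalues of $\Sigma_1$ coincide. If $\ell<n$, all the eigenvalues coincide.\qed

\subsubsection*{Proof of Corollary \ref{CorIID}}
For each $U$, the matrix $G_U=XU^T(U\Sigma U^T)^{-1/2}$ is a standard $\ell\times\ell$ Gaussian matrix. The factor $\det(U\Sigma U^T)^{1/2}$ is proportional to $\vol_\ell(U\cE_\Sigma)$. So \eqref{Kubota} reads
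\[
\frac{\Phi(X)}{\E\Phi(X)}=\int_{O(n,\ell)}\frac{|\det G_U|}{\E|\det G_U|}\,\pi_\Sigma(dU).
\]
The expansion follows by applying \eqref{Std} to $G_U$. Minkowski's inequality and \eqref{Her} give the upper bound. Bessel's inequality and \eqref{Prop} give the lower bound. The lower bound is attained at $\Sigma=\Id_n$. The upper bound is approached when $\Sigma$ tends to an orthogonal projection of rank $\ell$.\qed

\subsection{Proofs of Section \ref{SecAll}}

\subsubsection*{Proof of Theorem \ref{ThmAll}}
We write $\Phi=\Phi^2/\Phi$ and represent $1/\Phi$ as a Gaussian integral. This device is familiar from random matrix theory; see for instance \cite{Fyo}. It gives
\[
\Phi(x)=(2\pi)^{-\ell/2}\int_{\R^\ell}F_v(x)\,dv,\qquad F_v(x):=\Phi(x)^2e^{-|x^Tv|^2/2}.
\]
The identity holds for every $x$, since both sides vanish when $\operatorname{rank}x<\ell$. The $q$-th chaos of $X$ is finite-dimensional and $F_v\ge0$, so
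\[
\big\|F_v(M+X)[q]\big\|_{L^2}\le C\,\E\big[F_v(M+X)(1+\|X\|)^q\big].
\]
By Tonelli's theorem, the right-hand side is integrable in $v$. We may thus project under the integral sign.

Let $g$ be an independent standard Gaussian vector of $\R^n$, and put $\eta=X^Tv+g$. This vector has the invertible covariance $S_v$. By Gaussian regression, $X-\Gamma_vS_v^{-1}\eta$ is independent of $\eta$ and has the law of $Y_v$. For a polynomial $p$, compute the density of the measure $B\mapsto\E[p(X)\mathbf 1_{\{\eta\in B\}}]$ in two ways, by conditioning on $X$ or on $\eta$. We get
\[
\E\big[p(X)e^{-|y-X^Tv|^2/2}\big]=(\det S_v)^{-1/2}\,e^{-y^TS_v^{-1}y/2}\;\E\,p(Y_v+\Gamma_vS_v^{-1}y)
\]
for almost every $y$, and hence for every $y$ by continuity. Choosing $p=\Phi(\cdot+h)^2$ and $y=-h^Tv$ yields
\[
\E F_v(X+h)=(\det S_v)^{-1/2}e^{-Q_v(h)/2}D_v(h),\qquad h\in\R^{\ell\times n}.
\]
It remains to apply \eqref{Symbol} to $F_v(M+\cdot)$.\qed

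\subsubsection*{Proof of Corollary \ref{CorNodal}}
Let $\xi$ be a standard normal element of the first chaos of $f$. Put $h(z)=\E[\xi f(z)]$ and $e_t=e^{t\xi-t^2/2}$. Under the measure $e_t\,d\Prob$, the field $f$ has the law of $f+th$. The Kac--Rice formula holds for every $C^1$ Gaussian field with non-degenerate one-point distributions \cite[Theorem 2.2]{AAL}. Writing $p_z$ for the density of $f(z)$, we obtain
\[
\E[\mathcal Ne_t]=\int_Dp_z(th(z))\;\E\Phi\big(X_z+t\,\E[\xi X_z]\big)\,dz=\int_Dp_z(th(z))\,\E[\Phi(X_z)e_t]\,dz .
\]
Both factors are entire in $t$, and bounded uniformly for $z\in D$ and $t$ in compact sets.

Put $R_z=\frac12f(z)^TC(z)^{-1}f(z)$. The classical identity $L_j^{(\ell/2-1)}(R_z)=\wick{(-R_z)^j}/j!$ shows that the term of degree $2j$ of $p_z(th(z))$ is $p_z(0)\,\E[L_j^{(\ell/2-1)}(R_z)e_t]$. The vectors $f(z)$ and $X_z$ are independent, under $\Prob$ and under $e_t\,d\Prob$. Hence the expression proposed for $\mathcal N[2q]$ lies in the chaos of order $2q$, and its inner product with $e_t$ is the term of degree $2q$ of $\E[\mathcal Ne_t]$. There are no terms of odd degree. Since $e_t=\sum_jt^jH_j(\xi)/j!$, and the variables $H_j(\xi)$ span a dense subspace of the $j$-th chaos, the claim follows.\qed

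\subsection{Proofs of Section \ref{SecDecay}}
We study the generating function which, by Mehler's formula, is
\begin{equation}\label{Mehler}
K(\rho):=\sum_{q\ge0}a_q\rho^q=\E\big[\Phi(X)\,\Phi(\rho X+\sqrt{1-\rho^2}\,X')\big],\qquad-1\le\rho\le1 .
\end{equation}
In general, the behaviour of such a function at $\rho=1$ controls only averages of its coefficients. Here the homogeneity of $\Phi$ provides a Tauberian condition.

\begin{Lem}\label{LemMono}
For all $q\ge0$, we have $(q+2)(q+N)\,a_{q+2}\ge(q-\ell)^2a_q$. Consequently, for some $B=B(\ell,N)$, the sequence $q^Ba_q$ is non-decreasing along the even integers $q>\ell$.
\end{Lem}
\begin{proof}
Let $\Psi(h)=\E\Phi(X+h)$ for $h\in\cX$. The function $\E\Phi(\sqrt sX+h)=s^{\ell/2}\Psi(h/\sqrt s)$ solves the heat equation $\partial_s=\frac12\Delta$ on $\cX$. At $s=1$ this reads $\Delta\Psi=\ell\Psi-h\cdot\nabla\Psi$. Therefore
\[
\Delta\Psi_{q+2}=(\ell-q)\Psi_q .
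\]
Equip polynomials with the norm \eqref{Fischer}, so that $\|\Psi_q\|^2=a_q$. Multiplication by $h_i$ is then adjoint to $\partial_i$, and the operators $L_{ij}=h_i\partial_j-h_j\partial_i$ are skew-adjoint. On homogeneous polynomials of degree $q+2$, we have $|h|^2\Delta=(q+2)(q+N)+\sum_{i<j}L_{ij}^2$. Thus $\|\Delta\Psi_{q+2}\|^2\le(q+2)(q+N)\|\Psi_{q+2}\|^2$, which is the first claim. For the second, choose $B$ such that $(q+2)(q+N)/(q-\ell)^2\le(1+2/q)^B$ for all $q\ge\ell+1$.
\end{proof}

\begin{Lem}\label{LemTauber}
Let $r,m\ge0$ be integers, $\tau<r$ and $\Lambda\ge0$. Suppose that $K^{(r)}(1-t)=(\Lambda+o(1))\,t^{\tau-r}|\log t|^m$ as $t\downarrow0$. Then, along even integers $q\to\infty$,
\[
a_q=\Big(\frac{2\Lambda}{\Gamma(r-\tau)}+o(1)\Big)q^{-\tau-1}(\log q)^m .
\]
\end{Lem}
\begin{proof}
Karamata's theorem for power series with non-negative coefficients \cite[Section 1.7]{BGT} gives
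\[
\sum_{j\le q}j^ra_j=\frac{\Lambda+o(1)}{\Gamma(r-\tau+1)}\,q^{r-\tau}(\log q)^m.
\]
Fix $\lambda>1$ and let $q$ be large and even. By Lemma \ref{LemMono}, $q^ra_q$ is at most $\lambda^{|B-r|}$ times the average of $j^ra_j$ over even $j\in(q,\lambda q]$. It is at least $\lambda^{-|B-r|}$ times the average over even $j\in(q/\lambda,q]$. Let $q\to\infty$ and then $\lambda\downarrow1$. The factor $2$ appears because the odd terms vanish.
\end{proof}

For square matrices we restrict the determinant to a random ellipse. This idea was used by Kane \cite{Kane} to bound the noise sensitivity of polynomial threshold functions.

\begin{Lem}\label{LemSquare}
Let $\ell=n$, and suppose that $P=\det|_\cX$ takes both signs. Let $\mu$ be as in Theorem \ref{ThmDecay}. Then $a_q\le C_\ell\,q^{-\mu-3/2}\,\E[P(X)^2]$ for $q\ge1$, and $\limsup_q q^{\mu+3/2}a_q>0$.
\end{Lem}
\begin{proof}
The function $p(\theta)=P(X\cos\theta+X'\sin\theta)$ is a trigonometric polynomial of degree at most $\ell$. Let $c_j$ be the Fourier coefficients of $|p|$. By \eqref{Mehler}, $\E|p(\theta)p(\theta')|=K(\cos(\theta-\theta'))$. Hence
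\begin{equation}\label{Walk}
\E|c_j|^2=\sum_qa_q\,\Prob(W_q=j),
\end{equation}
where $(W_q)$ is a simple random walk.

Wherever $p$ changes sign, some irreducible factor of $P$ of odd multiplicity changes sign along the ellipse. So $p$ vanishes there to order at least $\mu$. The $\mu$-th distributional derivative of $|p|$ is therefore the function $\sgn(p)p^{(\mu)}$. It has at most $2\ell$ jumps $J_a$, at points $\theta_a$. Integration by parts gives
\begin{equation}\label{Jumps}
2\pi(ij)^{\mu+1}c_j=\sum_aJ_ae^{-ij\theta_a}+\int_0^{2\pi}\sgn(p)\,p^{(\mu+1)}e^{-ij\theta}\,d\theta .
\end{equation}
We have $\mu\le\ell$, and all norms on trigonometric polynomials of degree at most $\ell$ are equivalent. Thus $\E|c_j|^2\le C_\ell|j|^{-2\mu-2}\E[P(X)^2]$. The Paley--Zygmund inequality gives $\Prob(W_q^2\ge q/2)\ge1/12$. So \eqref{Walk} yields, for $Q\geq1$,
\[
\sum_{q\ge Q}a_q\le12\sum_{j^2\ge Q/2}\E|c_j|^2\le C_\ell\,Q^{-\mu-1/2}\,\E[P(X)^2].
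\]
Since $N\le\ell^2$, Lemma \ref{LemMono} gives $Qa_Q\le C_\ell\sum_{Q\le q\le2Q}a_q$ for even $Q>\ell$. This proves the upper bound, which is trivial for $q\le\ell$.

Let $P_1$ be an irreducible factor of multiplicity $\mu$ that takes both signs. By \cite[Theorem 4.5.1]{BCR}, a polynomial vanishing on the real zeros of $P_1$ is divisible by $P_1$. Hence $P_1$ has a zero $x_0$ at which neither $\nabla P_1$ nor $P/P_1^\mu$ vanishes. When $(X,X')$ is close to $(x_0,\nabla P_1(x_0))$, the function $p$ has a zero of order exactly $\mu$. So $\sum_aJ_a^2>0$ with positive probability. By \eqref{Jumps} and the Riemann--Lebesgue lemma,
\[
\frac1R\sum_{R<j\le2R}j^{2\mu+2}|c_j|^2\longrightarrow\frac1{4\pi^2}\sum_aJ_a^2,\qquad R\to\infty.
\]
By Fatou's lemma, $\sum_{j>R}\E|c_j|^2\ge cR^{-2\mu-1}$ for large $R$. On the other hand, \eqref{Walk} and Hoeffding's inequality bound this sum by $\sum_{q\ge1}a_qe^{-R^2/(2q)}$. The latter would be $o(R^{-2\mu-1})$ if we had $a_q=o(q^{-\mu-3/2})$.
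\end{proof}

\subsubsection*{Proof of Theorem \ref{ThmDecay}}
\noindent\underline{\textit{Proof of (i).}} Let first $\ell=n$. Hypercontractivity gives $\E[P(X)^2]\le C_\ell(\E|P(X)|)^2$. If $P$ takes both signs, we apply Lemma \ref{LemSquare} and use $\mu\ge1$. Otherwise $a_q=0$ for $q>\ell$, and the bound is immediate. For general $n$, we use \eqref{Kubota}, Minkowski's inequality and the square case:
\[
a_{2k}^{1/2}\le c_{\ell,n}\int\big\||\det(XU^T)|[2k]\big\|_{L^2}\,dU\le C_\ell\,k^{-5/4}\,c_{\ell,n}\int\E|\det(XU^T)|\,dU=C_\ell\,k^{-5/4}\,\E\Phi(X).
\]

\noindent\underline{\textit{Proof of (ii).}} The integrand in \eqref{Mehler} is homogeneous of degree $2\ell$ in $(X,X')$. By polar coordinates, $K(\rho)$ is a constant multiple of its Lebesgue integral over the unit ball of $\cX\times\cX$. Up to a constant, $K(\rho)$ is thus the volume of the fibre over $\rho$ of a bounded semialgebraic set. By the theorem of Comte, Lion and Rolin \cite{CLR}, such a volume is a polynomial in globally subanalytic functions of $\rho$ and their logarithms. Globally subanalytic functions of one variable have convergent Puiseux expansions. Hence, for small $t>0$,
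\[
K(1-t)=\sum_{j=0}^Jf_j(t^{1/\nu})(\log t)^j,
\]
where $\nu\ge1$ is an integer and the $f_j$ are meromorphic at $0$. This expansion can be differentiated term by term. Call a non-zero term $c\,t^\beta(\log t)^j$ \emph{singular} unless $j=0$ and $\beta$ is a non-negative integer.

If there is no singular term, $K$ extends analytically across $\rho=1$. By Pringsheim's theorem its radius of convergence exceeds $1$, so $a_q$ decays exponentially. Lemma \ref{LemMono} then forces $a_q=0$ for $q>\ell$. Thus $\Phi$ is a polynomial on $\cX$.

Otherwise, let $\tau\in\mathbb Q$ be the least exponent of a singular term, and let $j$ be the largest power of the logarithm that accompanies it. Put $m=j-1$ if $\tau$ is a non-negative integer, and $m=j$ if not. For a positive integer $r>\tau$, differentiation gives $K^{(r)}(1-t)\sim\Lambda t^{\tau-r}|\log t|^m$ with $\Lambda\ne0$. Since $K^{(r)}\ge0$ on $(0,1)$, we have $\Lambda>0$. Lemma \ref{LemTauber} gives the equivalent, and (i) gives $\tau\ge3/2$.

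\medskip
\noindent\underline{\textit{Proof of (iii).}} If $P$ does not take both signs, then $\Phi=\pm P$ on $\cX$. If it does, the two conclusions of Lemma \ref{LemSquare} are compatible with (ii) only in the second alternative, with $\tau=\mu+\frac12$ and $m=0$.\qed

\subsubsection*{Proof of Theorem \ref{ThmSharp}}
Fix an integer $r\ge n+2$ and put $\tau=1+d/2$. Then $r\ge\ell$, $r>\tau$ and $2r-2>d$. Gradients, distances and normal spaces in $\cX$ refer to its Euclidean structure, and $|\cdot|$ is the Hilbert--Schmidt norm on tensors. Constants may depend on the law of $X$.

The Hermite tensor $\mathbf H_r=(-1)^r\nabla^r\phi_\cX/\phi_\cX$ is orthogonal to all polynomials of degree less than $r$. For $x\in\cX$ and $0<\eps\le1$, set
\[
T_\eps(x)=\eps^{-1}\,\E\big[\Phi(x+\eps X')\,\mathbf H_r(X')\big].
\]
Let $\rho=(1+\eps^2)^{-1}$ and $\psi(x)=\E\Phi(\sqrt\rho\,x+\sqrt{1-\rho}\,X')$. By Mehler's formula, $\psi(X)=\sum_q\rho^{q/2}\Phi(X)[q]$, so $\E|\nabla^r\psi(X)|^2=\rho^rK^{(r)}(\rho)$. By homogeneity and integration by parts, $\nabla^r\psi=\rho^{\ell/2}\eps^{1-r}T_\eps$. Therefore
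\begin{equation}\label{KT}
K^{(r)}(\rho)=\rho^{\ell-r}\eps^{2-2r}\,\E|T_\eps(X)|^2 .
\end{equation}
We shall find the limit of $\eps^{-d}\,\E|T_\eps(X)|^2$ as $\eps\downarrow0$.

\medskip
\noindent\underline{\textit{Step 1: a pointwise bound.}} Writing $s_i=s_i(x)$, we claim that
\begin{equation}\label{Pointwise}
|T_\eps(x)|\le C\,(1+s_\ell/\eps)^{1-r}\prod_{i<\ell}(s_i+\eps).
\end{equation}
If $s_\ell\le\eps$, this follows from $\Phi(x+\eps X')\le\prod_i(s_i+\eps\|X'\|)$. If $s_\ell>\eps$, write $x=RU$ with $R=(xx^T)^{1/2}$ and $U\in O(n,\ell)$. Then $\Phi(x+\eps X')=\Phi(x)\Phi(U+\eps R^{-1}X')$. Let $p_U$ be the Taylor polynomial of degree $r-1$ of $y\mapsto\Phi(U+y)$ at $0$. Uniformly in $U$ and $y$, we have $|\Phi(U+y)-p_U(y)|\le C\|y\|^r$. For small $y$ this holds because $\Phi$ is smooth near the compact set $O(n,\ell)$, and for the other $y$ because $r\ge\ell$. The polynomial $p_U$ does not contribute to $T_\eps(x)$. Hence $|T_\eps(x)|\le C\eps^{-1}\Phi(x)(\eps/s_\ell)^r$, which implies \eqref{Pointwise}.

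\medskip
\noindent\underline{\textit{Step 2: localization.}} Let $0<t\le1$. If $s_\ell(X)\le t$, then $|X^Tv|\le2t$ for all $v$ in a cap of radius $t/(1+\|X\|)$ of the unit sphere of $\R^\ell$. So, with $dv$ the uniform probability on this sphere,
\[
\mathbf 1_{\{s_\ell(X)\le t\}}\le C\,t^{1-\ell}(1+\|X\|)^{\ell-1}\int\mathbf 1_{\{|X^Tv|\le2t\}}\,dv .
\]
By \eqref{Ell}, the matrices $\Sigma(v)^{-1}$ are bounded for $|v|=1$. Gaussian regression on $X^Tv$ then gives $\E[(1+\|X\|)^p\mathbf 1_{\{|X^Tv|\le2t\}}]\le C_pt^n$ for every $p\ge0$. It follows that $\E[(1+\|X\|)^p\mathbf 1_{\{s_\ell(X)\le t\}}]\le C_pt^d$. This last bound is trivial for $t>1$. Summing over dyadic values of $s_\ell(X)/\eps$ and using $2r-2>d$, we obtain
\begin{equation}\label{Small}
\E\big[(1+\|X\|)^p\,(1+s_\ell(X)/\eps)^{2-2r}\big]\le C_p\,\eps^d .
\end{equation}

Let $\mathcal O=\{x\in\cX:\operatorname{rank}x\ge\ell-1\}$, an open subset of $\cX$. Choose continuous functions $0\le\chi_\eta\le1$, compactly supported in $\mathcal O$, that increase to $\mathbf 1_{\mathcal O}$ as $\eta\downarrow0$. We require $\chi_\eta(x)=1$ when $\|x\|\le1/\eta$ and $s_{\ell-1}(x)\ge\eta$; the second condition is omitted if $\ell=1$. For $\eta\le1$, wherever $\chi_\eta\neq1$ we have $\prod_{i<\ell}(s_i+\eps)^2\le C(\eta+\eps)(1+\|x\|)^{2\ell}$. Thus \eqref{Pointwise} and \eqref{Small} yield
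\begin{equation}\label{Local}
\eps^{-d}\,\E|T_\eps(X)|^2\le C,\qquad\eps^{-d}\,\E\big[(1-\chi_\eta(X))|T_\eps(X)|^2\big]\le C(\eta+\eps).
\end{equation}

\noindent\underline{\textit{Step 3: the limit near $\cZ$.}} For $z\in\cZ$ and $y\in\R^{\ell\times n}$, let $A_zy$ be the orthogonal projection of $y^Tv_z$ onto $\ker z$. The matrices of rank $\ell-1$ form a submanifold of $\R^{\ell\times n}$ of codimension $d$, with tangent space $\ker A_z$ at $z$. By \eqref{Ell}, $A_z$ maps $\cX$ onto $\ker z$. So $\cX$ is transverse to this submanifold, and $\cZ$ is a closed submanifold of $\mathcal O$ of codimension $d$. From now on we restrict $A_z$ to $\cX$. It is an isomorphism from the normal space $N_z\cZ$ onto $\ker z$. Since $A_zA_z^*=\Cov(A_zX)$,
\begin{equation}\label{Az}
|A_z^*u|=h_{\cE(z)}(u),\qquad J(z):=\det(A_zA_z^*)^{1/2}=\vol_d(\cE(z))/\vol_d(\B_d).
\end{equation}

Fix $\eta$, and take a thin tubular neighbourhood of a relatively compact open part of $\cZ$ containing $\cZ\cap\operatorname{supp}\chi_\eta$. On the part of $\operatorname{supp}\chi_\eta$ outside the tube, $s_\ell$ is bounded below. By \eqref{Pointwise}, this part contributes $O(\eps^{2r-2})=o(\eps^d)$ to $\E[\chi_\eta(X)|T_\eps(X)|^2]$.

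Inside the tube write $x=z+\eps w$, with $z\in\cZ$ and $w\in N_z\cZ$. The Jacobian of this change of variables is $\eps^d(1+O(\eps|w|))$. The number $s_\ell(x)$ is the distance in operator norm from $x$ to the matrices of rank less than $\ell$. Transversality therefore gives $s_\ell(x)\ge c\dist(x,\cZ)=c\,\eps|w|$ in the tube. By \eqref{Pointwise}, $|T_\eps(z+\eps w)|^2\le C(1+|w|)^{2-2r}$, which is integrable on $\R^d$.

After an orthogonal change of rows, we may assume that the last row of $z$ is zero. Factoring $\eps$ out of the last row of $z+\eps y$ shows that
\[
\eps^{-1}\Phi(z+\eps y)\longrightarrow s_1(z)\cdots s_{\ell-1}(z)\,|A_zy|,
\]
and that the left-hand side is at most $C(1+\|y\|)^\ell$. Put $\varphi_z(w)=\E|A_z(w+X')|$, a function of the normal component of $w$ only. Then $T_\eps(z+\eps w)\to s_1(z)\cdots s_{\ell-1}(z)\nabla^r\varphi_z(w)$. We apply dominated convergence as $\eps\downarrow0$, and then let $\eta\downarrow0$ using \eqref{Local} and monotone convergence. This gives
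\begin{equation}\label{Limit}
\Lambda:=\lim_{\eps\downarrow0}\frac{\E|T_\eps(X)|^2}{\eps^{d}}=\int_\cZ(s_1\cdots s_{\ell-1})^2\Big(\int_{N_z\cZ}|\nabla^r\varphi_z(w)|^2\,dw\Big)\phi_\cX(z)\,\mathcal H^{N-d}(dz)<\infty .
\end{equation}

\noindent\underline{\textit{Step 4: the constant.}} Away from the origin, the Fourier transform of $|\cdot|$ on $\R^d$ is $-\gamma_d|\xi|^{-d-1}$, where $\gamma_d=2^d\pi^{(d-1)/2}\Gamma(\frac{d+1}2)$. The Fourier transform of $\nabla^r|A_z\cdot|$ on $N_z\cZ$ is homogeneous of degree $r-d-1>0$, so it has no part supported at the origin. We use Plancherel's theorem, the substitution $\xi=A_z^*u$ and polar coordinates:
\begin{align*}
\int_{N_z\cZ}|\nabla^r\varphi_z(w)|^2\,dw
&=\frac{\gamma_d^2}{(2\pi)^dJ(z)}\int_{\ker z}|A_z^*u|^{2r}e^{-|A_z^*u|^2}|u|^{-2d-2}\,du\\
&=\frac{\gamma_d^2\,\Gamma(r-\tau)}{2(2\pi)^dJ(z)}\int_{\{u\in\ker z:\,|u|=1\}}|A_z^*u|^{d+2}\,\mathcal H^{d-1}(du).
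\end{align*}
Together with \eqref{Az} and \eqref{Limit}, this gives
\[
\frac{2\Lambda}{\Gamma(r-\tau)}=\frac{2^d}\pi\,\Gamma\Big(\frac{d+1}2\Big)^2\int_\cZ\Theta(z)\,\phi_\cX(z)\,\mathcal H^{N-d}(dz).
\]
Since $\eps^2\sim1-\rho$, relation \eqref{KT} shows that $K^{(r)}(1-t)=(\Lambda+o(1))t^{\tau-r}$. Lemma \ref{LemTauber}, with $q=2k$ and $\tau+1=(d+4)/2=(n-\ell+5)/2$, gives the stated limit. It is positive exactly when $\cZ\neq\emptyset$, because $\Theta>0$ on $\cZ$.\qed

\end{document}
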